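\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EM}{E(\mathcal{M},\tau)}
\newcommand{\SM}{S(\mathcal{M},\tau)}
\newcommand{\LM}{L_1(\mathcal{M},\tau)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$k$-extreme points: a short proof]{A short proof of the characterization of $k$-extreme points in symmetric spaces of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a non-atomic von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be a strongly symmetric Banach function space on $[0,\tau(\one))$. Czerwi\'nska and Kami\'nska proved, for $\sigma$-finite $\tau$, that $x$ is a $k$-extreme point of the unit ball of $\EM$ if and only if $\mu(x)$ is a $k$-extreme point of the unit ball of $E$ and either (i) $\mu(\infty,x)=0$, or (ii) $n(x)\M n(x^*)=0$ and $|x|\geq\mu(\infty,x)s(x)$. We give a short proof based on truncation and functional calculus. It uses no earlier theorem on extreme points, no embedding of $E$ into $\EM$, and no $\sigma$-finiteness. The sufficiency part holds, with the same proof, when $\M$ has atoms. The description of the $k$-extreme points of orbits and of Marcinkiewicz balls follows.
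\end{abstract}

\maketitle

\section{Preliminaries}

The aim of this note is to simplify the proof of the theorem of Czerwi\'nska and Kami\'nska \cite[Theorems 3.5, 3.13 and 3.14]{CK}, which describes the $k$-extreme points of a symmetric space of measurable operators through singular value functions. The case $k=1$ goes back to Arazy \cite{A} for unitary matrix spaces and to Chilin, Krygin and Sukochev \cite{CKS} for measurable operators. Its commutative ancestor is Ryff's theorem on extreme points of orbits \cite{R}. A noncommutative form of Ryff's theorem that allows atoms is given in \cite{DHS}, and the survey \cite{CK2} covers $k$-extreme points and related properties.

The proof in \cite{CK} has three parts. A Ryff-type theorem for functions is obtained by distinguishing five cases. Necessity is derived from trace preserving embeddings of function algebras, in three cases. Sufficiency uses these embeddings again, together with a tensor product construction, seven auxiliary statements, and earlier results on equality of singular value functions. We keep the Ryff-type theorem as the starting point and replace each of the three parts by one short argument. Apart from standard properties of traces and singular values, recalled below, everything is proved here.

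Throughout, $\M$ is a von Neumann algebra on a Hilbert space $H$, with identity $\one$, operator norm $\|\cdot\|$, and a faithful normal semifinite trace $\tau$. We put $\alpha=\tau(\one)$. The algebra is \emph{non-atomic} if it has no minimal projections. In that case $e\M e$ is infinite-dimensional for each projection $e\neq0$.

Let $\SM$ be the $*$-algebra of $\tau$-measurable operators. For $x\in\SM$ we write $x=u|x|$ for the polar decomposition, $s(x)=u^*u$ for the support, $n(x)=\one-s(x)$ for the null projection, and $e^{|x|}$ for the spectral measure of $|x|$. The \emph{singular value function} is
\[
\mu(t,x)=\inf\{r\geq0:\ \tau(e^{|x|}(r,\infty))\leq t\},\qquad t>0,
\]
and $\mu(\infty,x)=\lim_{t\to\infty}\mu(t,x)$. Functions on $[0,\alpha)$ are treated as operators affiliated with the non-atomic algebra $L_\infty[0,\alpha)$, whose trace is given by Lebesgue measure $m$. Then $\mu(f)$ is the decreasing rearrangement of $|f|$. For operators or functions, $x\prec y$ means that $\int_0^t\mu(x)\leq\int_0^t\mu(y)$ for all $t>0$.

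We fix a non-zero \emph{strongly symmetric} Banach function space $E$ on $[0,\alpha)$. Thus $\mu(f)\leq\mu(g)$ and $g\in E$ imply $f\in E$, while $f\prec g$ and $f,g\in E$ imply $\|f\|_E\leq\|g\|_E$. The space $\EM$ consists of all $x\in\SM$ with $\mu(x)\in E$, and is normed by $\|x\|_{\EM}=\|\mu(x)\|_E$. It contains $\LM\cap\M$ and is contained in $\LM+\M$. For $\M=L_\infty[0,\alpha)$ it is $E$ itself.

We use the following standard facts. For (1)--(4) see \cite{FK,DPS}. Item (5) holds because equivalent finite projections have equivalent complements \cite[Proposition V.1.38]{T}.

\begin{proposition}\label{facts}
Let $x,y\in\SM$ and $a\in\M$.
\begin{itemize}
\item[(1)] $\mu(x)=\mu(|x|)$ and $\mu(ax)\leq\|a\|\mu(x)$. If $0\leq x\leq y$, then $\mu(x)\leq\mu(y)$. If $\varphi:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, then $\mu(\varphi(|x|))=\varphi\circ\mu(x)$ on $(0,\alpha)$.
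\item[(2)] $\mu(x+y)\prec\mu(x)+\mu(y)$.
\item[(3)] $\tau(e^{|x|}(r,\infty))=m\{\mu(x)>r\}$ for $r\geq0$, and $\tau(e^{|x|}[r,\infty))=m\{\mu(x)\geq r\}<\infty$ for $r>\mu(\infty,x)$.
\item[(4)] $\|x\|_1:=\tau(|x|)=\int_0^\infty\mu(x)$. If this is finite, then $\tau(ax)=\tau(xa)$ and $|\tau(ax)|\leq\|a\|\|x\|_1$.
\item[(5)] If $\tau(s(x))<\infty$, then $x=w|x|$ for some unitary $w\in\M$.
\end{itemize}
\end{proposition}

Note also that
\begin{equation}\label{spec}
\mu(t,x)\ \text{ belongs to the spectrum of }|x|\quad\text{for }0<t<\alpha.
\end{equation}
Indeed, let $\lambda=\mu(t,x)$. If $0<\delta<\lambda$, then $\tau(e^{|x|}(\lambda-\delta,\infty))>t\geq\tau(e^{|x|}(\lambda,\infty))$, so $e^{|x|}(\lambda-\delta,\lambda]\neq0$. If $\lambda=0$, then $\tau(s(x))\leq t<\alpha$, so $n(x)\neq0$.

For $x\in\LM+\M$ and $r\geq0$ put
\begin{equation}\label{Phi}
\Phi(r,x)=\tau\big((|x|-r)_+\big)=\int_0^\infty(\mu(x)-r)_+=\sup_{t>0}\Big(\int_0^t\mu(x)-tr\Big).
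\end{equation}
The last equality holds because $\mu(x)$ is non-increasing. For the same reason the supremum is attained at $t$ when $r=\mu(t,x)$, so that $\int_0^t\mu(x)=\min_{r\geq0}(tr+\Phi(r,x))$. These two formulas give the classical criterion of Hardy, Littlewood and P\'olya \cite{HLP},
\begin{equation}\label{HLP}
x\prec y\quad\Longleftrightarrow\quad\Phi(r,x)\leq\Phi(r,y)\ \text{ for all }r\geq0.
\end{equation}
By \eqref{Phi} and Proposition \ref{facts} (2) we also have
\begin{equation}\label{Lip}
\Phi(r,x+h)\leq\Phi(r,x)+\|h\|_1,\qquad h\in\LM.
\end{equation}

\begin{definition}
Let $X$ be a complex normed space with unit ball $B_X$ and unit sphere $S_X$, and let $k\in\mathbb N$. A point $x\in S_X$ is a \emph{$k$-extreme point} of $B_X$ if any $k+1$ elements of $S_X$ with arithmetic mean $x$ are linearly dependent.
\end{definition}

From now on $k$ is fixed. Section 2 proves the Ryff-type theorem directly for operators, so that it serves both directions of the main result. Section 3 contains that result, Theorem \ref{main}. For necessity we lift decompositions of $\mu(x)$ to $x$ by functional calculus. For sufficiency we turn a linear relation between singular value functions into a line segment in the orbit of $x$, and show that the segment is a point. Section 4 treats orbits.

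\section{$k$-extreme points and submajorization}

We detect points that are not $k$-extreme by the following variant of one implication of \cite[Proposition 2.2]{CK}.

\begin{lemma}\label{perturb}
Let $x\in S_X$, and let $Y$ be a real linear subspace of $X$ whose complex span is infinite-dimensional. Suppose that for each $y\in Y$ we have $x+\varepsilon y\in B_X$ for all sufficiently small $\varepsilon>0$. Then $x$ is not $k$-extreme.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_k\in Y$ such that $x,y_1,\dots,y_k$ are linearly independent, and put $y_{k+1}=-(y_1+\dots+y_k)$. For small $\varepsilon>0$ the $k+1$ vectors $x+\varepsilon y_i$ lie in $B_X$. Their mean is $x$, so they lie in $S_X$. Their span contains $x,y_1,\dots,y_k$, so they are linearly independent.
\end{proof}

For functions, the next proposition is \cite[Corollary 2.7]{CK}. As in \cite{R,DHS,CK}, the proof uses perturbations of trace zero. We localize them near a point of the spectrum of $|x|$ and test them with \eqref{HLP}. The jumps and the intervals of constancy of $\mu(x)$ then play no role.

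\begin{proposition}\label{rigid}
Let $\M$ be non-atomic and let $x$ be a $k$-extreme point of $B_{\EM}$. If $g\in B_E$ and $x\prec g$, then $\mu(x)=\mu(g)$.
\end{proposition}

\begin{proof}
Suppose not. Then $2\eta:=\int_0^t\mu(g)-\int_0^t\mu(x)>0$ for some $t\in(0,\alpha)$. Put $\lambda=\mu(t,x)$ and $I=\{r\geq0:\Phi(r,x)<\infty\}$. By dominated convergence, $\Phi(\cdot,x)$ is continuous on $I$. Since $\Phi(\lambda,x)=\int_0^t\mu(x)-t\lambda$, we have $\lambda\in I$, and there is $\delta>0$ such that
\begin{equation}\label{gap}
\Phi(r,x)+\eta\leq\int_0^t\mu(g)-tr\leq\Phi(r,g)\qquad\text{for }r\in I,\ |r-\lambda|\leq2\delta.
\end{equation}
The projection $p=e^{|x|}(\lambda-\delta,\lambda+\delta)$ is non-zero by \eqref{spec}. We may write $x=w|x|$ with a partial isometry $w\in\M$ satisfying $w^*w\geq p$. Indeed, if $\lambda>0$, take $\delta<\lambda$ and $w=u$. If $\lambda=0$, then $\tau(s(x))\leq t$ and Proposition \ref{facts} (5) applies.

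Fix a non-zero projection $e\leq p$ of finite trace. Let $h=h^*\in e\M e$ satisfy $\tau(h)=0$, $\|h\|\leq\delta$ and $\|h\|_1\leq\eta$, and put $z=|x|+h\in\EM$. Then $z$ commutes with $p$, we have $z(\one-p)=|x|(\one-p)$, and
\[
(\lambda-2\delta)p\leq zp\leq(\lambda+2\delta)p.
\]
Consequently
\[
(|z|-r)_+=\begin{cases}(|x|-r)_+&\text{if }r>\lambda+2\delta,\\ (|x|-r)_++h&\text{if }0\leq r<\lambda-2\delta.\end{cases}
\]
Thus $\Phi(r,z)=\Phi(r,x)\leq\Phi(r,g)$ for $r\in I$ with $|r-\lambda|>2\delta$. For the other $r\in I$, \eqref{Lip} and \eqref{gap} give $\Phi(r,z)\leq\Phi(r,g)$. For $r\notin I$ we have $\Phi(r,g)=\infty$. Hence $z\prec g$ by \eqref{HLP}, and so $x+wh=wz\in B_{\EM}$.

The self-adjoint elements of trace zero span a hyperplane of the infinite-dimensional space $e\M e$, on which $h\mapsto wh$ is injective. Lemma \ref{perturb}, with $Y=\{wh:h=h^*\in e\M e,\ \tau(h)=0\}$, gives a contradiction.
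\end{proof}

\section{$k$-extreme points in noncommutative spaces}

We say that $x\in\SM$ satisfies \emph{condition} (C) if at least one of the following holds:
\begin{itemize}
\item[(i)] $\mu(\infty,x)=0$;
\item[(ii)] $n(x)\M n(x^*)=0$ and $|x|\geq\mu(\infty,x)s(x)$.
\end{itemize}
We begin with necessity. The first lemma combines \cite[Lemmas 3.2 and 3.3]{CK}; one perturbation yields both halves of (ii).

\begin{lemma}\label{condC}
If $\M$ is non-atomic, then every $k$-extreme point $x$ of $B_{\EM}$ satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
Suppose that $c=\mu(\infty,x)>0$. Fix $0\leq r<c$, and put $p=e^{|x|}[0,r]$ and $q=e^{|x^*|}[0,r]$, so that $xp=qx$. Let $y\in q\M p$ with $\|y\|\leq c-r$. Then $xp+y$ belongs to $q\M p$ and has norm at most $c$, whereas $x(\one-p)=(\one-q)x(\one-p)$. Therefore
\[
|x+y|=|x|(\one-p)+|xp+y|\leq|x|(\one-p)+cp\leq\max(|x|,c).
\]
It follows that $\mu(x+y)\leq\max(\mu(x),c)=\mu(x)$, and $x+y\in B_{\EM}$. By Lemma \ref{perturb}, $q\M p$ is finite-dimensional. But for $0\neq a\in q\M p$ the map $h\mapsto ah$ would embed the infinite-dimensional space $s(a)\M s(a)$ into $q\M p$. Hence $q\M p=0$.

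For $r=0$ this gives $n(x^*)\M n(x)=0$, and we take adjoints. For every $r<c$ it gives $xp=qxp=0$. Thus $e^{|x|}(0,c)=0$, and so $|x|\geq c\,s(x)$.
\end{proof}

The second lemma is the classical representation of comonotone functions as functions of their sum; compare \cite[Proposition 4.5]{D}.

\begin{lemma}\label{comon}
Let $f_1,\dots,f_N:(0,\alpha)\to[0,\infty)$ be non-increasing functions with mean $f$. There are continuous non-decreasing functions $\varphi_i:[0,\infty)\to[0,\infty)$ such that $\varphi_i(0)=0$, $f_i=\varphi_i\circ f$, and $\frac1N\sum_i\varphi_i(r)=r$ for all $r\geq0$.
\end{lemma}

\begin{proof}
We have $0\leq f_i\leq Nf$, and $0\leq f_i(t)-f_i(t')\leq N(f(t)-f(t'))$ for $t\leq t'$. So the formulas $\varphi_i(0)=0$ and $\varphi_i(f(t))=f_i(t)$ define non-decreasing $N$-Lipschitz functions on $R=\{0\}\cup f((0,\alpha))$, whose mean is the identity. Extend them by continuity to $\overline R$, affinely across each bounded component of $[0,\infty)\setminus\overline R$, and with slope one on the unbounded component, if there is one. These extensions preserve all the stated properties.
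\end{proof}

\begin{theorem}\label{nec}
Let $\M$ be non-atomic. If $x$ is a $k$-extreme point of $B_{\EM}$, then $\mu(x)$ is a $k$-extreme point of $B_E$ and $x$ satisfies {\rm(C)}.
\end{theorem}

\begin{proof}
Condition (C) is Lemma \ref{condC}. Put $N=k+1$, and let $\mu(x)=\frac1N\sum_{i=1}^Nf_i$ with $f_i\in S_E$. Then $x\prec\frac1N\sum_i\mu(f_i)\in B_E$, and Proposition \ref{rigid} yields $\mu(x)=\frac1N\sum_i\mu(f_i)$. For $0<t<\alpha$ we have
\[
\int_0^t\re f_i\leq\int_0^t|f_i|\leq\int_0^t\mu(f_i),
\]
and the two outer terms have the same sum over $i$. Hence equality holds throughout, and $f_i=\mu(f_i)$ a.e. Lemma \ref{comon} now gives $f_i=\varphi_i\circ\mu(x)$.

Define $x_i=u\varphi_i(|x|)$. Since $\varphi_i(0)=0$, we have $u^*x_i=|x_i|=\varphi_i(|x|)$, and so $\mu(x_i)=f_i$. Thus the $x_i$ lie in $S_{\EM}$, and their mean is $u|x|=x$. As $x$ is $k$-extreme, $\sum_ic_ix_i=0$ for some scalars $c_i$, not all zero. Multiplying by $u^*$ we get $\psi(|x|)=0$, where $\psi=\sum_ic_i\varphi_i$. Being continuous, $\psi$ vanishes on the spectrum of $|x|$. By \eqref{spec}, $\sum_ic_if_i=\psi\circ\mu(x)=0$.
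\end{proof}

For the converse we need one lemma, which says that under (C) the operator $x$ is an extreme point of its own orbit. The statement is known from \cite{CKS}. Since it carries the noncommutative difficulty, we prove it in full. The part of $x$ above the level $\mu(\infty,x)$ is handled by the equality case of a trace inequality, a familiar device in this subject (compare \cite{CK,DHS}). The remaining part is handled by the usual argument for Kadison's description of the extreme points of the unit ball of $\M$ \cite{K}.

\begin{lemma}\label{orbit}
Let $x\in\LM+\M$ satisfy {\rm(C)}, and let $y\in\SM$. If $x+y\prec x$ and $x-y\prec x$, then $y=0$.
\end{lemma}

\begin{proof}
Put $c=\mu(\infty,x)$. Let $z$ be either of the operators $x\pm y$, with polar decomposition $z=w|z|$. Since $2\mu(x)\prec\mu(x+y)+\mu(x-y)$, the hypothesis forces $\mu(z)=\mu(x)$.

Fix $r>c$, and put $p=e^{|x|}[r,\infty)$ and $v=up$. Then $v^*v=p$, and both $\tau(p)$ and $\Phi(r,x)$ are finite. Write $z=a+b$, where $a=w(|z|-r)_+$ and $b=w\min(|z|,r)$. We have $\|a\|_1=\Phi(r,z)=\Phi(r,x)$ and $\|b\|\leq r$, so
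\[
\re\tau(v^*z)\leq\Phi(r,x)+\re\tau(v^*b)\leq\Phi(r,x)+r\tau(p)=\tau(p|x|)=\tau(v^*x).
\]
The mean of the left-hand side over the two choices of $z$ equals the right-hand side. Hence equality holds throughout, for each choice. In particular $\re\tau(v^*b)=r\tau(p)$, and
\[
\tau(|bp-rv|^2)=\tau(pb^*bp)-2r\re\tau(v^*b)+r^2\tau(p)\leq0.
\]
Thus $bp=rv$. For $\xi\in pH$ this gives $\|\min(|z|,r)\xi\|=\|b\xi\|=r\|\xi\|$, whence $p\leq e^{|z|}[r,\infty)$. By Proposition \ref{facts} (3) these two projections have the same finite trace, so they coincide. Then $bp=rwp$, and therefore $wp=up$.

We have shown that $|z|$ and $|x|$ have the same spectral projections on $(c,\infty)$, and that $w$ and $u$ agree on their ranges. Hence $w(|z|-c)_+=u(|x|-c)_+$. Subtracting this from $z=x\pm y$ leaves
\[
w\min(|z|,c)=u\min(|x|,c)\pm y.
\]
If $c=0$, this says that $y=0$. If $c>0$, then (ii) gives $\min(|x|,c)=c\,s(x)$. So $y\in\M$ and $\|cu\pm y\|\leq c$, and
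\[
c^2s(x)+y^*y=\tfrac12\big(|cu+y|^2+|cu-y|^2\big)\leq c^2\one.
\]
Compressing by $s(x)$ we obtain $ys(x)=0$. The same computation for the adjoints gives $s(x^*)y=0$. Thus $y^*=n(x)y^*n(x^*)$, which is zero by (ii).
\end{proof}

In the next theorem $\M$ may have atoms. The first step of the proof is the one taken in \cite[Lemma 3.6]{CK}.

\begin{theorem}\label{suf}
Let $x\in S_{\EM}$ satisfy {\rm(C)}. If $\mu(x)$ is a $k$-extreme point of $B_E$, then $x$ is a $k$-extreme point of $B_{\EM}$.
\end{theorem}

\begin{proof}
Put $N=k+1$, and let $x=\frac1N\sum_{i=1}^Nx_i$ with $x_i\in S_{\EM}$. Then $\mu(x)\prec\frac1N\sum_i\mu(x_i)\in B_E$. Proposition \ref{rigid}, applied to $\mu(x)$ and the algebra $L_\infty[0,\alpha)$, yields $\mu(x)=\frac1N\sum_i\mu(x_i)$. Since $\mu(x)$ is $k$-extreme, $\sum_ic_i\mu(x_i)=0$ for some scalars $c_i$, not all zero. The functions $\mu(x_i)$ are real, so we may take the $c_i$ real, and we may scale them so that $|c_i|\leq1/N$. For $y=\sum_ic_ix_i$, Proposition \ref{facts} (2) gives
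\[
x\pm y=\sum_{i=1}^N\Big(\frac1N\pm c_i\Big)x_i\prec\sum_{i=1}^N\Big(\frac1N\pm c_i\Big)\mu(x_i)=\mu(x).
\]
By Lemma \ref{orbit}, $y=0$. Hence the $x_i$ are linearly dependent.
\end{proof}

Theorems \ref{nec} and \ref{suf} together give \cite[Theorem 3.14]{CK}, without the assumption that $\tau$ is $\sigma$-finite.

\begin{theorem}\label{main}
Let $\M$ be a non-atomic von Neumann algebra with a faithful normal semifinite trace $\tau$, let $E$ be a strongly symmetric Banach function space on $[0,\tau(\one))$, and let $k\in\mathbb N$. Then $x$ is a $k$-extreme point of $B_{\EM}$ if and only if $\mu(x)$ is a $k$-extreme point of $B_E$ and at least one of the following holds:
\begin{itemize}
\item[(i)] $\mu(\infty,x)=0$;
\item[(ii)] $n(x)\M n(x^*)=0$ and $|x|\geq\mu(\infty,x)s(x)$.
\end{itemize}
\end{theorem}

For a function $f$, condition (C) amounts to $|f|\geq\mu(\infty,f)$ a.e. So the choice $\M=L_\infty[0,\alpha)$ recovers \cite[Corollary 3.15]{CK}.

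\begin{corollary}
A function $f$ is a $k$-extreme point of $B_E$ if and only if $\mu(f)$ is one and $|f|\geq\mu(\infty,f)$ a.e.
\end{corollary}

\section{Orbits and Marcinkiewicz spaces}

Let $0\neq g\in L_1[0,\alpha)+L_\infty[0,\alpha)$ and $G(t)=\int_0^t\mu(g)$. The Marcinkiewicz space $M_G$, with norm $\sup_{t>0}G(t)^{-1}\int_0^t\mu(f)$, is strongly symmetric. The unit ball of $M_G(\M,\tau)$ is the orbit $\Omega(g)=\{x\in\SM:x\prec g\}$. The results above give at once the following operator form of \cite[Theorem 4.1]{CK}; for the equivalence of (a) and (c) see also \cite{CKS}.

\begin{theorem}
Let $\M$ be non-atomic and $x\in\Omega(g)$. The following are equivalent:
\begin{itemize}
\item[(a)] $x$ is an extreme point of $\Omega(g)$;
\item[(b)] $x$ is a $k$-extreme point of $\Omega(g)$;
\item[(c)] $\mu(x)=\mu(g)$ and $x$ satisfies {\rm(C)}.
\end{itemize}
\end{theorem}

\begin{proof}
An extreme point of a unit ball has norm one and is the mean only of copies of itself, so (a) implies (b). Proposition \ref{rigid} and Lemma \ref{condC}, with $E=M_G$, show that (b) implies (c). Lemma \ref{orbit} shows that (c) implies (a).
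\end{proof}

\end{document}
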